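\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\Seif}{M_{\textnormal{Seif}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[Simplicial complexes and incompressible solid tori]{Simplicial complexes and incompressible solid tori in $3$-manifolds:\\ a short proof of a theorem of Bamler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bamler's analysis of the long-time behavior of $3$-dimensional Ricci flows relies on a simplicial complex whose area controls the area of a compressing domain in every incompressible solid torus of the Seifert part of a $3$-manifold.
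We give a short proof of this result and of its counterpart for torus bundles.
The combinatorial convexity estimates of the original proof are replaced by a perturbation of one Lipschitz function on the universal cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a simpler proof of the main result of \cite{BamC}, which is the topological input for Bamler's theorem that a correctly performed Ricci flow with surgery has only finitely many surgeries \cite{BamD}.
The full statement is Theorem \ref{Thm:main} below.
Let us first explain a special case.

Let $M$ be a closed, aspherical graph manifold that is not covered by a $T^2$-bundle over a circle, and let $V$ be the $2$-skeleton of a triangulation.
Take any map $f : V \to M$ homotopic to the inclusion, any incompressible solid torus $S \subset M$ and any Riemannian metric.
The claim is that $S$ contains a singular compressing disk, possibly with inessential holes, of area less than $C \area f$.
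The constant $C$ must not depend on $f$, $S$ or the metric.

As in \cite{BamC}, we cut a lift of $S$ to the universal cover by a family of surfaces, move these surfaces into the preimage of $V$, and select one of small area by averaging.
The difficulty is that the surfaces have to be simply connected.
Bamler uses modified distance spheres of a specially weighted combinatorial metric.
Most of his paper describes the minimizing arcs of this metric and derives convexity estimates, in order to show that these surfaces are indeed spheres.

We need no information about minimizing arcs.
Instead, we find a flow on a finite cover of $M$ and a Lipschitz function $u_0$ on $\td M$ that increases at unit rate along the flow lines.
If the flow has speed at most $1$, then the two functions
\[ 2u_0 + \dist(x_0, \cdot) \qquad \text{and} \qquad 2u_0 - \dist(x_0, \cdot) \]
still increase at least at unit rate.
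So their level sets are cross-sections of the flow, and hence planes, however complicated the distance spheres may be.
The difference of the two functions grows linearly along the lift of $S$, so one of them varies at a definite rate there.
After averaging this function over $\pi_1(S)$, we obtain the area bound from the coarea formula.

Several ingredients come from earlier work.
Besides the general strategy, we take from \cite{BamC} the three cases of Lemma \ref{Lem:cover} (see also \cite{LW}), the innermost circle argument in Lemma \ref{Lem:extract} and the use of self-coverings of torus bundles.
Radial projection onto a skeleton is the technique of Federer and Fleming \cite{FF}; for Sobolev maps see White \cite{Whi}.
Lipschitz extensions like the one in Lemma \ref{Lem:hexagon} were used by Kapovich and Leeb \cite{KL} to compare graph manifolds with non-positively curved ones, and their work also implies that Seifert pieces are undistorted.
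The averaging in subsection \ref{subsec:function} is the Markov--Kakutani argument, and the smoothing is of the type used in \cite{GW}.
We prove what we need of all this; no result of \cite{BamC} or \cite{KL} is assumed.

Section \ref{sec:prelim} lists the standard facts that we use and contains two elementary lemmas.
The theorem is stated and proved in section \ref{sec:main}.
Throughout, $3$-manifolds are orientable, embedded tori and solid tori are smooth, and \emph{incompressible} means $\pi_1$-injective.

\section{Preliminaries on Seifert pieces and solid tori} \label{sec:prelim}
By the Sphere Theorem, a compact irreducible $3$-manifold with infinite fundamental group is aspherical, so this group is torsion-free.
We will use the following facts about compact Seifert manifolds (see \cite{Hat, Sco, Lee}).
\begin{enumerate}[label=(S\arabic*)]
\item A closed Seifert manifold with finite fundamental group is a spherical space form.
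A closed aspherical one that is not covered by a $T^2$-bundle over a circle has a hyperbolic base orbifold, and a metric whose universal cover is $\IH^2 \times \IR$ or $\td{SL}(2,\IR)$.
This cover is $\{ (x,y,z) \in \IR^3 : y > 0 \}$ with the metric
\begin{equation} \label{eq:SL2}
 y^{-2}(dx^2 + dy^2) + (dz + e\, y^{-1} dx)^2, \qquad e \in \{0,1\},
\end{equation}
and the $z$-lines cover the fibers.
\item A Seifert manifold with non-empty incompressible boundary is $T^2 \times I$, is the twisted $I$-bundle over the Klein bottle, or has a hyperbolic base orbifold.
In the last case it has a metric whose universal cover is a product $B \times \IR$, with the $\IR$-lines covering the fibers.
Here $B \subset \IH^2$ is the universal cover of a compact hyperbolic surface with non-empty geodesic boundary, which finitely covers the base.
\end{enumerate}

\begin{Lemma} \label{Lem:cover}
Let $N$ be a compact, connected, aspherical $3$-manifold with incompressible (possibly empty) boundary that can be cut along incompressible tori into Seifert pieces.
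Assume that $N$ is not covered by a $T^2$-bundle over a circle.
Then some finite cover of $N$ satisfies one of the following conditions:
\begin{enumerate}[label=(\Alph*)]
\item It is $T^2 \times I$.
\item It is a closed Seifert manifold with hyperbolic base and oriented fibers.
\item It can be cut along a (possibly empty) family of incompressible tori into Seifert pieces with non-empty boundary, hyperbolic base and oriented fibers, such that at each of these tori the fibers from the two sides are not parallel.
\end{enumerate}
\end{Lemma}

\begin{proof}
Double covers of the pieces that are trivial over all boundary tori can be glued to a double cover of $N$.
First use the cover $T^2 \times I$ over each twisted $I$-bundle and the trivial double cover over the other pieces.
This removes all twisted $I$-bundles.

Next discard tori, one at a time, for as long as the pieces remain Seifert.
No twisted $I$-bundle reappears, because a merged piece either consists of copies of $T^2 \times I$ or has a non-abelian free group in its fundamental group.
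In the end, fibers are not parallel at any remaining torus.
A piece $T^2 \times I$ cannot be glued to itself, by assumption, and would have been absorbed by any other neighbor.
So it only occurs in case (A).
In the other cases, pass to the double cover that orients the fibers of each piece.
\end{proof}

The area of a $W^{1,2}$-map on a measurable subset of a surface is the integral of its Jacobian over this subset.

\begin{Definition}[compressing domain]
A \emph{compressing domain} for a solid torus $S$ is a smooth map $h : \Sigma \to S$, defined on a compact, connected, smooth domain $\Sigma \subset \IR^2$, such that $h(\partial \Sigma) \subset \partial S$, the exterior boundary circle is mapped to a non-contractible loop of $\partial S$, and all other boundary circles are mapped to contractible loops of $\partial S$.
\end{Definition}

\begin{Lemma} \label{Lem:extract}
Let $(M,g)$ be a closed Riemannian $3$-manifold with $\pi_2(M) = 0$ and $S \subset M$ an incompressible solid torus.
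Let $\td S \approx \IR \times D^2$ be a component of its preimage in the universal cover $\td M$, with core $\td\sigma = \IR \times \{0\}$.
Suppose that $\psi : D^2 \to \td M$ is continuous and of class $W^{1,2}$, that $\psi(\partial D^2) \cap \td S = \emptyset$, and that $\psi$ has non-zero intersection number with $\td\sigma$.

Then $A := \area \psi|_{\psi^{-1}(\td S)}$ is positive, and $S$ has a compressing domain of area less than $2A$.
\end{Lemma}

\begin{proof}
Suppose first that $\psi$ is smooth and transverse to $\partial \td S$.
For each circle $c \subset \psi^{-1}(\partial \td S)$ let $D_c \subset D^2$ be the disk that it bounds, and let $n(c)$ be the intersection number of $\psi|_{D_c}$ with $\td\sigma$.
Since $\pi_2(\td M) = 0$, this is the class of $\psi|_c$ in $\pi_1(\partial \td S) \cong \IZ$.
The sum of $n(c)$ over the outermost circles is the intersection number of $\psi$.
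So we can choose $c$ innermost among the circles with $n(c) \neq 0$.

Let $\Sigma$ be the closure of the component of $D_c \setminus \psi^{-1}(\partial \td S)$ that is adjacent to $c$.
Its other boundary circles $c'$ have $n(c') = 0$.
Hence $\psi|_\Sigma$ has intersection number $n(c) \neq 0$ with $\td\sigma$, and therefore $\psi(\Sigma)$ lies inside $\td S$ rather than outside.
Its projection to $S$ is a compressing domain $h$ with $\area h \leq A$.
Moreover, the composition of $h$ with the projection $S \to D^2$ has non-zero degree and is thus onto.
So $\area h \geq a$ for some $a = a(S,g) > 0$.

In general, approximate $\psi$ uniformly and in $W^{1,2}$ by smooth maps $\psi_i$ transverse to $\partial \td S$.
For large $i$ they satisfy the hypotheses.
Their Jacobians converge in $L^1$ and $\td S$ is closed, so the corresponding areas satisfy $\limsup A_i \leq A$.
It follows that $A \geq a$ and that $A_i < 2A$ for large $i$.
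\end{proof}

\section{The simplicial complex and its intersections with solid tori} \label{sec:main}
\subsection{Setup and statement of the theorem}
Simplicial complexes are $2$-dimensional and pure, and $\partial V$ is the union of those edges of $V$ that lie in exactly one face.
Following \cite{BamB}, a continuous map on $V$ is \emph{piecewise smooth} if it is smooth and of class $W^{1,2}$ on each open face, and smooth on each edge except at finitely many points.
We will only use continuity and the $W^{1,2}$ condition.

Let $M$ be a closed, connected, irreducible $3$-manifold that is not a spherical space form.
Fix a geometric decomposition of $M$, that is, a family of disjoint incompressible tori that cut $M$ into hyperbolic and Seifert pieces.
It need not be minimal.
Denote by $\Seif$ the union of the closures of the Seifert pieces.

\begin{Theorem}[{\cite[Proposition 3.2]{BamC}}] \label{Thm:main}
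There are a finite simplicial complex $V$ and a constant $C < \infty$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $M$ is not covered by a $T^2$-bundle over a circle.
Then there is a map $f_0 : V \to M$ that immerses the edges of $\partial V$ smoothly into $\partial \Seif$ and for which the following is true.
For every incompressible solid torus $S \subset \Int \Seif$, every piecewise smooth $f : V \to M$ homotopic to $f_0$ relative to $\partial V$, and every Riemannian metric $g$ on $M$, the image $f(V)$ meets $S$, and $S$ has a compressing domain $h$ with
\[ \area h < C \area f. \]
\item Suppose that $M$ is covered by a $T^2$-bundle over a circle.
Then $\partial V = \emptyset$, and there are continuous maps $f_1, f_2, \ldots : V \to M$ for which the following is true.
If $f'_n$ is homotopic to $f_n$ and $\sigma \subset M$ is an embedded loop of infinite order in $\pi_1(M)$, then $(f'_n)^{-1}(\sigma)$ contains at least $n$ points.
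\end{enumerate}
\end{Theorem}

Part (a) occupies subsections \ref{subsec:reduction}--\ref{subsec:function}.
Part (b) is independent of it and is treated in subsection \ref{subsec:bundle}.

\subsection{Reduction of part (a) to the existence of a family of planes} \label{subsec:reduction}
We will deduce part (a) from the following statement, which involves neither $V$ nor $f$ nor $g$.

\begin{Proposition} \label{Prop:function}
Let $N$ be as in Lemma \ref{Lem:cover}, with a fixed Riemannian metric $g_0$.
There is an $L < \infty$ such that for every deck transformation $\varphi \neq 1$ of the universal cover $\td N$ we can find an integer $k \geq 1$ and a smooth function $u : \td N \to \IR$ with
\[ 0 < |du| \leq L, \qquad u \circ \varphi^k = u + k, \]
all of whose level sets $P_t = u^{-1}(t) \cap \Int \td N$ are diffeomorphic to $\IR^2$.
\end{Proposition}

\begin{proof}[Proof that Proposition \ref{Prop:function} implies Theorem \ref{Thm:main}(a)]
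By taking disjoint unions, we may restrict to one component $N$ of $\Seif$.
It is bounded by incompressible tori, so it is irreducible and incompressible in $M$.
Its fundamental group is infinite, by (S1) if $N$ is closed and Seifert.
So Proposition \ref{Prop:function} applies to $N$.
Lengths and volumes in $N$, viewed as a domain, will refer to $g_0$.

\emph{Step 1: the complex.}
Triangulate the complement of an open collar of $\partial N$ smoothly, and extend this triangulation over the collar by prisms $\Delta \times [0,1]$.
This divides $N$ into finitely many cells, each diffeomorphic to a convex polytope.
Let $V$ be the union of their $2$-dimensional faces that do not lie in $\partial N$, with each rectangle cut into two triangles.
Then $\partial V = V \cap \partial N$.
Let $f_0$ be the inclusion.
Remove one interior point from each cell to obtain $N^* \subset N$, and let $r : N^* \to V \cup \partial N$ be the radial deformation retraction.

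Now let $S$, $f$ and $g$ be given.
Extend $f$ by the identity of $\partial N$ and set
\[ F = f \circ r : N^* \to M. \]
This map is continuous and locally of class $W^{1,2}$.
Let $J(x)$ be the largest Jacobian of $dF_x$ on a $2$-plane.
We claim that
\begin{equation} \label{eq:radial}
 \int_{F^{-1}(S)} J \leq C_1 \area f,
\end{equation}
where $C_1$ depends only on the cells and on $g_0$.
Indeed, write the points of a cell as $sy$, where $0 < s \leq 1$ and $y$ lies in a face.
Up to bounded factors, $J(sy)$ is at most $s^{-2}$ times the Jacobian of $f$ at $y$, and the volume element is $s^2 \, ds \, dy$.
The cones over faces in $\partial N$ do not meet $F^{-1}(S)$.
Summing over the other cones gives (\ref{eq:radial}).

\emph{Step 2: choice of a plane.}
Identify $\td N$ with a component of the preimage of $N$ in $\td M$.
Let $\td S \subset \Int \td N$ be a component of the preimage of $S$, let $\td\sigma$ be its core, and let $\varphi$ generate its stabilizer.
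Take $k$ and $u$ from Proposition \ref{Prop:function}.

The radial deformation, followed by the homotopy from $f_0$ to $f$, is a homotopy from the inclusion of $N^*$ to $F$ that fixes $\partial N$.
Let $\td N^* \subset \td N$ be the preimage of $N^*$.
The homotopy lifts to a $\pi_1(N)$-equivariant homotopy from the inclusion of $\td N^*$ to a map $\td F : \td N^* \to \td M$.
Since $V$ and the cells are compact, the tracks of the lifted homotopy have $g$-diameter less than some $R < \infty$.

Put $X = \td F^{-1}(\td S)$.
If $x$ and $\gamma x$ both lie in $X$ for some $\gamma \in \pi_1(N)$, then $\gamma \td S$ meets $\td S$, so $\gamma$ is a power of $\varphi$.
Each orbit of $\varphi^k$ meets $\{ 0 \leq u < k \}$ once.
Hence the projection $X \cap \{ 0 \leq u < k \} \to F^{-1}(S)$ is at most $k$-to-one.
The coarea formula and (\ref{eq:radial}) give
\[ \int_0^k \Big( \int_{X \cap P_t} J \Big) dt = \int_{X \cap \{ 0 \leq u < k \}} J \, |du| \leq k L C_1 \area f. \]
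For almost every $t$ we have $u^{-1}(t) \subset \td N^*$ and, by Fubini's Theorem, $\td F|_{P_t}$ is locally of class $W^{1,2}$ with Jacobian at most $J$.
So we can fix such a $t$ with
\begin{equation} \label{eq:goodplane}
 \area \td F|_{X \cap P_t} \leq L C_1 \area f.
\end{equation}

\emph{Step 3: the compressing domain.}
The set of points of $\td N$ within distance $R$ of $\td S$ in $\td M$ is compact modulo $\varphi^k$, so $u$ is proper on this set.
Therefore the points of $u^{-1}(t)$ whose tracks meet $\td S$ form a compact set.
This set avoids $\partial \td N$, where the homotopy is stationary.
Since $P_t \approx \IR^2$, it lies in the interior of a smooth closed disk $D \subset P_t$.

Along $\td\sigma$ the function $u$ runs from $-\infty$ to $\infty$.
So $P_t$, and hence $D$, has intersection number $\pm 1$ with $\td\sigma$.
The homotopy keeps $\partial D$ away from $\td S$, so the same is true for $\td F|_D$.
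Lemma \ref{Lem:extract} and (\ref{eq:goodplane}) now yield a compressing domain $h$ with
\[ \area h < 2 L C_1 \area f. \]
The constant $2LC_1$ does not depend on $S$, $f$ or $g$.
Finally, $\td F(D)$ meets $\td S$ and the image of $F$ is $f(V) \cup \partial N$, so $f(V)$ meets $S$.
\end{proof}

\subsection{Geometry of $\td N$ under condition (A), (B) or (C)}
Let $\dist$ be the path metric of $\td N$.
The \emph{stable length} of a deck transformation $\varphi$ is
\[ \Vert \varphi \Vert = \lim_{n \to \infty} \tfrac1n \dist(x, \varphi^n x). \]
The limit exists by subadditivity and does not depend on $x$.
The next Proposition contains everything that we need to know about $\td N$.
Its validity does not depend on the metric, since $N$ is compact.

\begin{Proposition} \label{Prop:geometry}
Assume that $N$ satisfies condition (A), (B) or (C).
\begin{enumerate}[label=(\alph*)]
\item There are a smooth vector field $Z$ on $N$, tangent to $\partial N$, and a Lipschitz function $u_0 : \td N \to \IR$ such that the lifted flow $\Phi_s$ of $Z$ satisfies $u_0 \circ \Phi_s = u_0 + s$ for all $s \in \IR$.
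\item There is a $c > 0$ such that $\Vert \varphi \Vert \geq c$ for all deck transformations $\varphi \neq 1$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof in cases (A) and (B)]
In case (A) a lattice acts by translations on $\td N = \IR^2 \times I$.
So (b) is clear, and we take $Z = \partial_{x_1}$ and $u_0 = x_1$.

In case (B) use the metric (\ref{eq:SL2}) and take $Z = \partial_z$ and $u_0 = z$.
Note that $|dz| \leq \sqrt2$.
The projection $\td N \to \IH^2$ is $1$-Lipschitz, and the deck group acts on $\IH^2$ through a cocompact Fuchsian group.
If the image of $\varphi$ has infinite order, then $\Vert \varphi \Vert$ is at least the smallest translation length of a hyperbolic element of this group.
Otherwise the image has order $m$, which is bounded independently of $\varphi$.
Then $\varphi^m$ is a non-trivial power of the regular fiber, which acts by $z \mapsto z + z_0$ for some $z_0 > 0$.
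So $\Vert \varphi \Vert \geq z_0/(\sqrt2\, m)$.
\end{proof}

Case (C) rests on the following extension property.

\begin{Lemma} \label{Lem:hexagon}
Let $B$ be the universal cover of a compact hyperbolic surface with non-empty geodesic boundary.
Suppose that a $1$-Lipschitz function $b_\lambda$ is given on each boundary line $\lambda$ of $B$.
Then there is a function $\beta : B \to \IR$, with Lipschitz constant bounded in terms of $B$ alone, such that $\beta - b_\lambda$ is constant on each $\lambda$.
\end{Lemma}

\begin{proof}
Cut the surface along geodesic arcs into right-angled hexagons.
This tiles $B$ by hexagons of finitely many shapes, each with three sides on $\partial B$ and three \emph{inner} sides.
The dual graph is a trivalent tree.
Let $\Lambda$ bound the perimeters of the hexagons.

We define $\beta$ one hexagon at a time, in such a way that on every inner side it is affine and changes by at most $\Lambda$.
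Start with $\beta = 0$ on one inner side and move outwards in the tree.
When we reach a hexagon, $\beta$ is known on exactly one of its inner sides.
As we go around the hexagon, this side and the three functions $b_\lambda$ prescribe the increments of $\beta$ along four sides.
Their sum $\delta$ satisfies $|\delta| \leq 2\Lambda$.
Assign the increment $-\delta/2$ to each of the two remaining inner sides.
This defines $\beta$ on the boundary of the hexagon with a uniform Lipschitz constant, and we extend it to the interior with the same constant.
\end{proof}

Assume now that $N$ satisfies condition (C).
Give the pieces the metrics from (S2), so that their boundary tori are flat.
Isotope the gluing maps to affine maps, and insert a product $T^2 \times [0,1]$ at each cutting torus, using geodesic collars to define the smooth structure.
Then $\td N$ is a union of \emph{chambers} $K = B_K \times \IR$ and (thickened) \emph{walls} $W = \IR^2 \times [0,1]$.
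They are the vertices and edges of a tree, and there are finitely many of them up to deck transformations.
In particular, their product metrics are uniformly comparable to the metric of $\td N$.

We use coordinates $(x,z) \in B_K \times \IR$ on $K$, with $z$ increasing along the oriented fibers.
If a wall $W$ joins $K$ to $K'$, then the fields $\partial_z$ of $K$ and $K'$ give two constant vectors in $\IR^2$, which are linearly independent by condition (C).
So $W$ has affine coordinates $(\xi, \xi', \eta) \in \IR^2 \times [0,1]$ in which these vectors are $\partial_\xi$ and $\partial_{\xi'}$.
Here $\eta$ is pulled back from $N$, and $K$ is attached along $\eta = 0$.

\begin{Lemma} \label{Lem:slopes}
There is a $C_2 < \infty$ such that for any choice of numbers $a_K \in \{0,1\}$, one for each chamber, there is a $C_2$-Lipschitz function on $\td N$ that has the form
\[ a_K z + \beta_K(x) \quad \text{on each chamber $K$} \]
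and the form
\[ a_K \xi + a_{K'} \xi' + \textnormal{const} \quad \text{on each wall joining $K$ to $K'$.} \]
\end{Lemma}

\begin{proof}
Suppose that a wall joining $K$ to $K'$ meets $K$ in the plane $\lambda \times \IR$.
On this plane the affine function $b_\lambda = a_K \xi + a_{K'} \xi' - a_K z$ does not depend on $z$.
So it is a function on $\lambda$, and its slope is uniformly bounded.
Define $b_\lambda$ in the same way on the side of $K'$, and set $b_\lambda = 0$ if $\lambda \times \IR \subset \partial \td N$.
After scaling, Lemma \ref{Lem:hexagon} provides uniformly Lipschitz functions $\beta_K$ for which the two formulas agree up to a constant wherever a chamber meets a wall.
Since the chambers and walls form a tree, we can add constants successively to make them agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:geometry} in case (C)]
Let $\chi : [0,1] \to [0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
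Set $Z = \partial_z$ on the chambers and
\[ Z = (1 - \chi(\eta)) \, \partial_\xi + \chi(\eta) \, \partial_{\xi'} \]
on the walls.
This field descends to $N$, and its flow preserves every chamber and every wall.
Assertion (a) holds for the function $u_0$ obtained from Lemma \ref{Lem:slopes} with all $a_K = 1$.

For (b), we first construct a uniformly Lipschitz retraction of $\td N$ onto any chamber $K$.
Let $W$ be a wall between $K$ and a chamber $K'$.
Lemma \ref{Lem:slopes}, applied to the indicator functions of $\{K\}$ and $\{K'\}$, extends the coordinates $\xi, \xi'$ of $W$ to $C_2$-Lipschitz functions on $\td N$.
Together they give a uniformly Lipschitz retraction of $\td N$ onto the plane $K \cap W$.
Use this map on the part of $\td N$ that this plane separates from $K$.
Doing so for every $W$, and using the identity on $K$, gives the desired retraction.
Hence on each chamber $\dist \geq c_0 \dist_K$, where $\dist_K$ is the product metric and $c_0 > 0$ is uniform.

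Suppose that $\varphi$ preserves a chamber $K$.
Then $\varphi$ is a deck transformation of the convex subset $K \subset \IH^2 \times \IR$ over a compact piece.
So it translates a geodesic of $K$ by at least the length $\ell$ of the shortest non-contractible loop in any of the pieces (see \cite[Chapter II.6]{BH}).
Thus $\Vert \varphi \Vert \geq c_0 \ell$.

Otherwise $\varphi$ acts on the tree without fixed vertices or inversions, so it translates a line.
Every path from a chamber $K$ to $\varphi^n K$ then crosses at least $n$ walls, and $\Vert \varphi \Vert$ is at least the minimal width of a wall.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:function}} \label{subsec:function}
\begin{proof}
It suffices to prove the Proposition with $k = 1$ when $N$ satisfies condition (A), (B) or (C).
Indeed, if the cover from Lemma \ref{Lem:cover} has degree $m$, then some power $\varphi^k \neq 1$ with $1 \leq k \leq m$ lies in its fundamental group, and we multiply the function obtained for $\varphi^k$ by $k$.

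Rescale the metric so that the field from Proposition \ref{Prop:geometry} satisfies $|Z| \leq 1$.
Fix $x_0 \in \td N$ and consider
\[ w_\pm = 2 u_0 \pm \dist(x_0, \cdot). \]
For some $L_0$ independent of $\varphi$, both functions have the property
\begin{equation} \label{eq:monotone}
 \text{$w$ is $L_0$-Lipschitz} \qquad \text{and} \qquad w \circ \Phi_s \geq w + s \quad \text{for all $s \geq 0$}.
\end{equation}
This property is preserved under adding constants, composing with deck transformations, taking convex combinations and taking pointwise limits.

Choose $n_i \to \infty$ such that both limits $\tau_\pm = \lim w_\pm(\varphi^{n_i} x_0)/n_i$ exist.
Then $\tau_+ - \tau_- = 2 \Vert \varphi \Vert \geq 2c$.
So one of the two pairs $(w, \tau) = (w_\pm, \tau_\pm)$ satisfies $|\tau| \geq c$.
The averages
\[ v_n(x) = \frac1n \sum_{j=0}^{n-1} \big( w(\varphi^j x) - w(\varphi^j x_0) \big) \]
satisfy (\ref{eq:monotone}) and vanish at $x_0$.
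By Arzel\`a--Ascoli, a subsequence of $(v_{n_i})$ converges to a function $v$ that satisfies (\ref{eq:monotone}).
We have
\[ v_n(\varphi x) - v_n(x) = \tfrac1n \big( w(\varphi^n x) - w(x) \big), \]
and $w(\varphi^n x) - w(\varphi^n x_0)$ is bounded in $n$.
Therefore $v \circ \varphi = v + \tau$.

Next we smooth $v$.
The field $Z$ has no zeros and is tangent to $\partial N$.
So we can fix a finite cover of $N$ by coordinate boxes (half-boxes at $\partial N$) in which $Z = \partial_{x_1}$, together with a subordinate partition of unity.
Lift both to $\td N$, and denote the lifted partition by $(\rho_\alpha)$.
In each lifted box mollify $v$ at a small scale $\varepsilon$, after extending it by reflection in the case of a half-box.
On the support of $\rho_\alpha$ the resulting function $v_\alpha$ satisfies
\[ |v_\alpha - v| \leq C_3 \varepsilon, \qquad |dv_\alpha| \leq C_3, \qquad Z v_\alpha \geq 1, \]
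with $C_3$ independent of $\varphi$ and $\varepsilon$.
The smooth function $v' = \sum \rho_\alpha v_\alpha$ still satisfies $v' \circ \varphi = v' + \tau$, and
\[ dv' = \sum \rho_\alpha \, dv_\alpha + \sum (v_\alpha - v) \, d\rho_\alpha. \]
So $|dv'| \leq 2C_3$ and $Z v' \geq \frac12$ for small $\varepsilon$.

Set $u = v'/\tau$.
Then $u \circ \varphi = u + 1$ and $0 < |du| \leq 2C_3/c$.
Every flow line crosses every level set of $u$ exactly once, and transversally.
Hence $(x,s) \mapsto \Phi_s(x)$ is a diffeomorphism $P_t \times \IR \to \Int \td N$.
So $P_t$ is a contractible surface without boundary, that is, a plane.
\end{proof}

This completes the proof of Theorem \ref{Thm:main}(a).
We remark that Proposition \ref{Prop:geometry} also holds for $T^3$, with the proof given in case (A).
So the conclusion of part (a) is true for closed flat manifolds as well, which are among the cases left open in \cite{BamC}.

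\subsection{Manifolds covered by a $T^2$-bundle over a circle} \label{subsec:bundle}
Part (b) follows from a degree argument and a count of orbits.

\begin{Lemma} \label{Lem:meets}
Let $V$ be the $2$-skeleton of a triangulation of a closed, connected $3$-manifold $M'$, and let $f : V \to M'$ be homotopic to the inclusion.
Then $f(V)$ meets every embedded loop $\sigma \subset M'$ of infinite order in $\pi_1(M')$.
\end{Lemma}

\begin{proof}
By the homotopy extension property, $f$ extends to a map $F : M' \to M'$ that is homotopic to the identity.
Suppose that $F(V) \cap \sigma = \emptyset$.
This persists under small perturbations, so we may assume that $\sigma$ and $F$ are smooth and that $F$ is transverse to $\sigma$.
Then $F^{-1}(\sigma)$ is a union of oriented circles whose degrees over $\sigma$ add up to $\deg F = 1$.
But each of these circles lies in an open $3$-simplex and is therefore contractible.
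Since $\sigma$ has infinite order, each degree is $0$, a contradiction.
\end{proof}

\begin{Lemma} \label{Lem:selfcover}
Let $M'$ be a $T^2$-bundle over a circle and $p$ an odd prime.
There is a finite covering $\mu_p : M' \to M'$ under which the preimage of every embedded loop has at least $p/2$ components.
\end{Lemma}

\begin{proof}
Write $M'$ as the mapping torus of a matrix $A \in SL(2,\IZ)$ acting on $\IR^2/\IZ^2$.
Multiplication by $p$ commutes with $A$ and defines a covering $\mu_p$ of degree $p^2$.
The preimage of a point is a coset of the $p$-torsion subgroup $\IF_p^2$ of a torus.
The monodromy along a loop permutes this coset by an affine map whose linear part is a power of $A$.
We represent this map by a matrix
\[ Q = \begin{pmatrix} A^j & b \\ 0 & 1 \end{pmatrix} \in SL(3, \IF_p), \]
with eigenvalues $\lambda, \lambda^{-1}, 1$ in an algebraic closure of $\IF_p$.

If $\lambda = \pm 1$, then $(Q^2 - I)^3 = 0$, so $Q^{2p} - I = (Q^2 - I)^p = 0$.
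Otherwise the three eigenvalues are distinct, and the Frobenius automorphism sends $\lambda$ to $\lambda^p = \lambda^{\pm 1}$, so $Q^{p \mp 1} = I$.
In both cases every orbit has at most $2p$ elements.
So there are at least $p^2/(2p)$ orbits, and these correspond to the components of the preimage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}(b)]
Let $q : M' \to M$ be a covering by a $T^2$-bundle over a circle, and let $V$ be the $2$-skeleton of a triangulation of $M'$.
Then $\partial V = \emptyset$.
Given $n$, choose a prime $p > 2n$ and set $f_n = q \circ \mu_p|_V$.

If $f'_n$ is homotopic to $f_n$, then lifting the homotopy gives $f'_n = q \circ \mu_p \circ f$, where $f : V \to M'$ is homotopic to the inclusion.
By Lemma \ref{Lem:selfcover}, the set $(q \circ \mu_p)^{-1}(\sigma)$ contains at least $n$ disjoint loops, all of infinite order.
By Lemma \ref{Lem:meets}, the image of $f$ meets each of them.
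This gives $n$ distinct points of $(f'_n)^{-1}(\sigma)$.
\end{proof}

\end{document}
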